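\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheorem}{Theorem}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\newcommand{\DTW}{\mathsf{DTW}}
\newcommand{\shrink}{\mathsf{shrink}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Short}{\mathsf{Short}}
\newcommand{\Long}{\mathsf{Long}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\man}[1]{\langle #1\rangle}
\newcommand{\opt}[1]{\langle #1\rangle^{?}}
\newcommand{\Yes}{\textsc{Yes}}
\newcommand{\No}{\textsc{No}}

\title{Low-Distance Dynamic Time Warping on Three Letters\\[4pt]
\large Tight Bounds for Every Cost Function and a Threshold for Pattern Matching}
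\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether two strings of length $n$ have Dynamic Time Warping (DTW) distance at most $k$ can be decided in $\Ot(nk)$ time. It can also be decided in $\Ot(n+Lk^2)$ time if, once runs are collapsed, no substring longer than $L$ has period at most $24k$. Boneh, Golan, and Kociumaka recently showed that the first bound is optimal up to a factor $n^{o(1)}$ for unit costs on eight letters, assuming the Orthogonal Vectors Hypothesis (OVH).

We show that the minimum of the two bounds is optimal, for all $k\le n/2$, all $L\ge100k$, and every fixed cost function on at least three letters. The alphabet size is best possible for symmetric costs. The assumption is weaker than OVH: any speed-up for DTW transfers to the Formula-Pair problem, losing only a factor polynomial in the formula size. In particular, even a superpolylogarithmic deterministic speed-up would imply new circuit lower bounds.

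For DTW pattern matching with a text of length $n$ and a pattern of length $m$, we locate the threshold at which the problem becomes hard. We give an algorithm with running time $k^{O(k)}\Ot(n\sqrt m)$, and we prove that $n^{1-o(1)}m$ time is necessary under OVH once $k=\omega(\log n/\log\log n)$. Previously, strongly subquadratic time was known for $k\le1$ and hardness for $k=\omega(\log n)$.
\end{abstract}

\section{Introduction}

An \emph{expansion} of a string replaces each letter by one or more copies of itself. For a cost function $\delta\colon\Sigma^2\to\mathbb Z_{\ge0}$, the Dynamic Time Warping distance $\DTW(S,T)$ is the least value of $\sum_i\delta(S'[i],T'[i])$ over equally long expansions $S'$ of $S$ and $T'$ of $T$. The measure originates in speech recognition, as does its quadratic-time dynamic program~\cite{SC78}. We always assume that $\delta$ is \emph{normalized}: $\delta(a,b)=0$ holds exactly when $a=b$. It need not be symmetric or satisfy the triangle inequality.

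\begin{problem}[DTW]
Given strings $S,T$ of length at most $n$ and an integer $k\ge1$, decide whether $\DTW(S,T)\le k$.
\end{problem}

Kuszmaul~\cite{Kus19} solved this problem in $O(nk)$ time for metric costs, and $\Ot(nk)$ time suffices for all normalized costs~\cite{BGMW24}. Boneh, Golan, and Kociumaka~\cite{BGK26} gave a second algorithm. Let $\shrink(S)$ be $S$ with every run collapsed to one letter, and let $L_p(S)$ be the maximum length of a substring of $\shrink(S)$ with period at most $p$. Their algorithm takes $\Ot(n+L_{24k}(S)\cdot k^2)$ time. Their main theorem states that, under OVH, no $O(n^{1-\eps}k)$-time algorithm exists for unit costs on eight letters.

That theorem leaves three questions. First, which alphabets and costs are hard? A symmetric cost on two letters allows linear time~\cite{Kus21}. On three letters, quadratic hardness is known for unit costs~\cite{Kus19}, but only for large $k$. Second, is the term $L_{24k}(S)\cdot k^2$ necessary? The known hard instances have $L_{24k}(S)=n^{1-o(1)}$, so they are consistent with an $\Ot(n+L_{24k}(S)\cdot k)$-time algorithm. Third, is OVH needed? Its support has weakened. Versions of OVH follow from the Strong Exponential Time Hypothesis~\cite{Wil05} and from the Hyperclique Hypothesis~\cite{ABDN18}, and refutations of both have recently been announced (see~\cite{Chu26,KPSXZ26} and~\cite{Fis26}, respectively). We are not aware of a refutation of OVH itself.

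We answer all three questions with one reduction. It starts from the following generalization of Orthogonal Vectors~\cite{AHVW16,AB18}.

\begin{problem}[Formula-Pair]
Given a De Morgan formula $F(x,y)$ with $s\ge2$ leaves and lists $X,Y$ of $N$ vectors from $\{0,1\}^s$, decide whether $F(x,y)=1$ for some $x\in X$ and $y\in Y$.
\end{problem}

\begin{mtheorem}\label{thm:main}
For every fixed normalized cost function on at least three letters, there is a constant $c$ with the following property. Let $(k_n)$ and $(L_n)$ be integer sequences computable in $O(n)$ time, with $1\le k_n\le n/2$ and $L_n\ge100k_n$ for large $n$. Suppose that an algorithm solves all DTW instances with $|S|=|T|=n$, $k=k_n$, and $L_{24k}(S),L_{24k}(T)\le L_n$ in time
\[
O\!\left(\frac{\min\{nk_n,\;L_nk_n^2\}}{\sigma(n)}\right).
\]
Then Formula-Pair can be solved in $O(s^cN^2/\sigma(N))$ time. For bounded-error randomized algorithms, the same holds with an extra factor $\log N$.
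\end{mtheorem}

The \emph{Formula-Pair Hypothesis} (FPH) says that Formula-Pair has no $N^{2-\eps}s^{O(1)}$-time algorithm for any $\eps>0$. It follows from OVH. It also follows if satisfiability of formulas of size $2^{o(v)}$ on $v$ variables needs $2^{(1-o(1))v}$ time, an assumption that fast algorithms for bounded-width CNFs are not known to affect.

\begin{mcorollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main}:
\begin{enumerate}
\item[(a)] Under FPH, and hence under OVH, no algorithm achieves $\sigma(n)=n^\eps$ for any $\eps>0$.
\item[(b)] If deterministic algorithms achieve $\sigma(n)=\log^{c'}n$ for every constant $c'$, then $\mathsf{NTIME}[2^{O(n)}]$ is not contained in non-uniform $\mathsf{NC}^1$.
\end{enumerate}
\end{mcorollary}

Under FPH, the complexity of DTW is therefore $n+\min\{nk,Lk^2\}$ up to a factor $n^{o(1)}$, whatever the fixed costs on three or more letters. This includes absolute and squared differences on $\{0,1,2\}$. Taking $L_n=100n$ recovers the main theorem of~\cite{BGK26} on three letters. Taking $L_n=100k_n$ gives the bound $n+k^3$ for $k\le\sqrt n$. So even without long periodic substrings, DTW cannot match the $O(n+k^2)$ time of edit distance~\cite{LV88}.

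\paragraph{Pattern Matching.}
We also study the substring version of the problem.

\begin{problem}[PMDTW]
Given a pattern $P$ of length $m$, a text $T$ of length $n\ge m$, and an integer $k$, decide whether $\DTW(P,T')\le k$ for some non-empty substring $T'$ of $T$.
\end{problem}

Dynamic programming takes $O(nm)$ time, and linear time is known for $k\le1$~\cite{GDPS22}. Under OVH, the dynamic program is near-optimal for unit costs on eight letters when $c_\eps\log n\le k\le m/2$~\cite{BGK26}. We show that hardness begins earlier, and that it cannot begin much earlier still.

\begin{mtheorem}\label{thm:pmlb}
Fix a normalized cost function on at least three letters and $0<\eps<1$. Under OVH, there is $c_\eps$ such that the following holds for all integer sequences $(m_n),(k_n)$ computable in $O(n)$ time with $c_\eps\log n/\log\log n\le k_n\le m_n/3\le n/3$ for large $n$. No algorithm solves PMDTW with $|P|=m_n$, $|T|=n$, and $k=k_n$ in $O(n^{1-\eps}m_n)$ time. If $k_n\ge n^{\Omega(1)}$, then FPH suffices.
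\end{mtheorem}

\begin{mtheorem}\label{thm:pmub}
For $k\ge2$, every alphabet, and every normalized cost function given by an oracle, PMDTW can be solved deterministically in $k^{O(k)}\cdot\Ot(n\sqrt m)$ time.
\end{mtheorem}

For $m=n^{\Omega(1)}$, the problem thus takes $nm^{1/2+o(1)}$ time when $k=o(\log n/\log\log n)$, and it conditionally needs $(nm)^{1-o(1)}$ time when $k=\omega(\log n/\log\log n)$.

\paragraph{What Remains Open.}
The weakest assumption one could hope to use in Corollary~\ref{cor:main} is the quadratic hardness of DTW itself. We do not have a reduction from unrestricted DTW to the low-distance problem. We also do not know whether the factor $\sqrt m$ in Theorem~\ref{thm:pmub} is necessary.

\paragraph{Computational Model.}
We work on the word RAM with $\Theta(\log n)$-bit words. Letters and costs fit in a word, and $\Ot$ hides factors polylogarithmic in $n$. Each hypothesis is read for the same kind of algorithm, deterministic or bounded-error, as the bound derived from it.

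\section{Technical Overview}

\paragraph{Lower Bound for DTW (Section~\ref{sec:lb}).}
We keep the global plan of~\cite{BGK26}. Both strings collapse to nearly the same periodic string, so the alignment graph has many parallel zero-cost \emph{freeways}. An alignment must switch freeways $m$ times, and one switch becomes cheaper if it takes place at a satisfying pair.

In~\cite{BGK26}, the cost of every switch is calculated exactly, using unit costs and dedicated letters. We instead use three run lengths $1\ll M\ll W$, all polynomial in $s$. Whether a local comparison costs less than $W$ then depends on a combinatorial condition in which $\delta$ plays no role. A switch at a satisfying pair mismatches only runs of length $1$. The other $m-1$ switches happen in \emph{toll zones}, where they mismatch runs of length $M$. Their cost $\lambda$ depends on $\delta$ in a way we never analyze. All toll switches are copies of one small instance, so the reduction simply computes $\lambda$.

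To bound $L_{24k}$, we interrupt the period with $O(m)$ small \emph{marks}, each of which costs a fixed amount on every freeway. The budget $k$ exceeds $W$ by far, so an alignment can afford to ignore the intended structure in many places. We handle this by giving every piece of an alignment a price, and showing that in a \No{} instance no piece costs less than its price.

\paragraph{Lower Bound for PMDTW (Section~\ref{sec:pmlb}).}
Comparing $q$ constant-size units with $q+1$ such units forces one switch, which can take place at any of $q$ positions. This evaluates an OR of $q$ tests at constant cost. With $q\approx\sqrt d$, one such OR checks $\frac12\log d$ coordinates of a pair of $d$-dimensional vectors. We spread the checks over many short periods, so that orthogonality is verified at cost $O(d/\log d)$.

\paragraph{Upper Bound (Section~\ref{sec:ub}).}
A pattern with many aperiodic parts has few candidate positions. Otherwise, almost all of the relevant part of the alignment graph consists of freeways. A switch between freeways spans $O(k^2)$ runs and depends on the lengths of at most $k$ of them in each string. There are therefore only $k^{O(k)}$ kinds of switches, and convolutions locate them.

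\paragraph{Relation to Earlier Techniques.}
Freeways, portals, collapsed copies of gadgets, and the batching argument are from~\cite{BGK26}. Long runs were used as separators in~\cite{Kus19} and to force matches in~\cite{BCKWY19}. Simulating formulas by alignments goes back to~\cite{AHVW16,AB18}. Closest to our gadgets is the work of Wang~\cite{Wan26}, who builds Boolean gates with input-independent collapsed strings from long and short runs, for every metric on three points. Our Lemmas~\ref{lem:enc} and~\ref{lem:formula} are a variant of such gates, in the form that our global argument needs. Wang's theorems concern approximation, either for run-length encoded input or for deterministic algorithms under a gap hypothesis, and they do not give tight bounds in terms of $k$. Our algorithm uses a periodic/aperiodic case distinction in the style of~\cite{CH02}, a table similar to that of~\cite{LV88}, and the blocking method for minimum witnesses of convolutions~\cite{LP18}.

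\section{Preliminaries}

The \emph{alignment graph} of $S$ and $T$ has a vertex $(i,j)$ of cost $\delta(S[i],T[j])$ in row $i$ and column $j$, with edges to $(i+1,j)$, $(i,j+1)$, and $(i+1,j+1)$. An \emph{alignment} is a path from $(1,1)$ to $(|S|,|T|)$, and $\DTW(S,T)$ is the least total vertex cost of an alignment. A vertex of cost $0$ is a \emph{match}. A path \emph{matches} a run if it has a match in one of the run's rows or columns. A path that crosses a run of length $\ell$ without matching it pays at least $\ell$ there.

A \emph{block} is the rectangle given by a run of $S$ and a run of $T$. It is a \emph{zero block} if the two letters agree. A path between two zero blocks can be extended for free to start at the first vertex of one and end at the last vertex of the other. Its cost is thus at least the distance between the substrings that these blocks span.

\begin{fact}\label{fact:stretch}
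Let $\pi$ be an alignment of $S$ and $T$. Obtain $S_1$ and $T_1$ by changing run lengths to other positive values, increasing only lengths of runs matched by $\pi$. Then $\DTW(S_1,T_1)$ is at most the cost of $\pi$.
\end{fact}
\begin{proof}
View $\pi$ as a pair of expansions. Repeating a matched pair of letters is free, so we can make every run at least as long as it is in $S_1$ or $T_1$. The results are expansions of $S_1$ and $T_1$.
\end{proof}

OVH states that for every $\eps>0$ there is $c$ such that no $O(N^{2-\eps})$-time algorithm decides whether two lists of $N$ vectors in $\{0,1\}^{\lceil c\log N\rceil}$ contain an orthogonal pair. Orthogonality is a formula of size linear in the dimension, so OVH implies FPH.

In Sections~\ref{sec:lb} and~\ref{sec:pmlb}, the function $\delta$ is fixed. We use three of its letters, named $0,1,2$, and write $\Delta$ for the largest cost among them. Inserting one such letter into a string increases the distance by at most $\Delta$, since one extra vertex covers the new row or column.

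\section{Lower Bound for the DTW Problem}\label{sec:lb}

Theorem~\ref{thm:main} follows from the next reduction by batching.

\begin{theorem}\label{thm:red}
There is a constant $c_0$ with the following property. Let $F$ have size $s$, let $n,k,L$ be integers with $s^{c_0}\le k\le n/2$ and $L\ge100k$, and let $X,Y$ be non-empty lists with $|X|\le\min\{n,Lk\}/s^{c_0}$ and $|Y|\le k/s^{c_0}$. In $O(n)$ time, one can construct $\widehat S,\widehat T\in\{0,1,2\}^n$ with $L_{24k}(\widehat S),L_{24k}(\widehat T)\le L$ such that $\DTW(\widehat S,\widehat T)\le k$ if and only if $F(x,y)=1$ for some $x\in X$ and $y\in Y$.
\end{theorem}

\subsection{Reduction}

\subsubsection{Gadgets}

A \emph{cell} has a \emph{rank} $h\ge1$ and is either \emph{mandatory}, written $\man h$, or \emph{optional}, written $\opt h$. A \emph{template} is a sequence of cells, and its \emph{shape} is its sequence of ranks. A template \emph{spells} words over the positive integers as follows: each $\man h$ contributes the number $h$, and each $\opt h$ contributes nothing or one number from $\{1,\dots,h\}$. We write $U\sim V$, and call $U,V$ \emph{compatible}, if they spell a common word. The template $U^?$ is $U$ with all cells made optional, and $\|U\|$ is the sum of $h+1$ over the cells of $U$.

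Given an integer $W$, we encode a template with cells $c_1,\dots,c_r$ as the string
\[
\enc(U)=2^W\,c_1\,2^W\,c_2\cdots c_r\,2^W .
\]
Here a cell of rank $h$ is written as $h$ alternating runs of $0,1,0,\ldots$, all of the same length, called the cell's \emph{thickness}. Mandatory cells have thickness $W$. Optional cells have thickness $1$ unless stated otherwise. The runs $2^W$ are \emph{separators}. The string $\enc(U)$ has $\|U\|+1$ runs. We write $d(U,V)=\DTW(\enc(U),\enc(V))$.

\begin{lemma}\label{lem:enc}
The following hold for all templates.
\begin{enumerate}
\item[(a)] If $d(U,V)<W$, then $U\sim V$. If $\enc(U)$ has distance less than $W$ from a substring of $\enc(V)$, then $U$ is compatible with a contiguous part of $V$.
\item[(b)] If $U$ and $V$ have the same shape, then $d(U,V)=0$.
\item[(c)] If $U\sim V$ and all optional cells have thickness at most $M$, then $d(U,V)\le\Delta M(\|U\|+\|V\|)$.
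\item[(d)] $d(UU',VV')\le d(U,V)+d(U',V')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An alignment of cost below $W$ matches all separators and all runs of mandatory cells. List the letters of its matches and collapse runs. The result is $2w_12\cdots w_t2$ for non-empty words $w_i$ over $\{0,1\}$. Each $w_i$ comes from one cell of $U$, and each cell gives at most one $w_i$. A cell of rank $h$ gives at most $h$ letters, and exactly $h$ if it is mandatory. Hence $U$ spells $(|w_1|,\dots,|w_t|)$, and so does $V$. For the second claim, cut the path at matches in the first and last separators of $\enc(U)$, extend it to the corners of these zero blocks, and apply the first claim.

(b) The two strings have the same shrunk version.

(c) Fix a common word. From each optional cell of rank $h$ that contributes the number $v$ (with $v=0$ for nothing), delete the last $h-v$ runs. The shrunk versions now agree. At most $M(\|U\|+\|V\|)$ letters were deleted, and reinserting each costs at most $\Delta$.

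(d) Concatenate two optimal alignments and shorten the doubled separators by Fact~\ref{fact:stretch}.
\end{proof}

We allow two special inputs $\bot,\top$ on both sides of $F$. The value of $F$ is $0$ if an argument is $\bot$, and otherwise it is $1$ if an argument is $\top$. Two flag bits per side implement this with four more leaves.

\begin{lemma}\label{lem:formula}
There are templates $G(x),H(y)$ with $\|G(x)\|,\|H(y)\|\le s^{O(1)}$ such that $G(x)\sim H(y)$ if and only if $F(x,y)=1$. Their shapes do not depend on $x,y$, and they have no cell of rank $3$. After $s^{O(1)}$ preprocessing, each can be written in time linear in its size.
\end{lemma}
\begin{proof}
If $h$ exceeds all ranks in $G_1,G_2,H_1,H_2$, then
\begin{equation}\label{eq:and}
G_1\man hG_2\sim H_1\man hH_2\iff G_1\sim H_1\text{ and }G_2\sim H_2,
\end{equation}
since a common word splits at its only $h$. The same holds with more than two parts. If moreover $G_1,G_2$ have the same shape and $U=G_1^?$, then
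\begin{equation}\label{eq:or}
\man hG_1\man hG_2\man h\sim\opt hU\man hH_1\man hU\opt h\iff G_1\sim H_1\text{ or }G_2\sim H_1 .
\end{equation}
Indeed, in a common word, the part spelled by $H_1$ lies between consecutive occurrences of $h$, so it is the part spelled by $G_1$ or $G_2$. Conversely, if $G_i\sim H_1$, then one copy of $U$ imitates the other $G_j$, the optional cell next to it contributes $h$, and the remaining optional parts contribute nothing.

Encode a bit $u$ by $\man1\opt2$ if $u=1$ and by $\opt1\opt2$ otherwise. Encode a bit $v$ by $\man2\opt1$ if $v=1$ and by $\opt2\opt1$ otherwise. If $u=0$, both templates spell $2$. If $v=0$, both spell $1$. If $u=v=1$, their words start differently. Joining such templates with cells $\man4$ as in~\eqref{eq:and} thus tests two bit vectors for orthogonality. Let $H_0(y)$ encode the vector $(y,\bar y,1)$. The truth of any literal of $F$ is equivalent to this vector being orthogonal to a unit or zero vector determined by the literal and $x$. We encode the latter vector to get the left template of a leaf.

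By Spira's theorem~\cite{Spi71}, we can convert $F$ in polynomial time to depth $O(\log s)$. By duplicating subformulas, we make it a complete binary tree of depth $O(\log s)$ with alternating levels of AND and OR gates. At height $t\ge1$, apply~\eqref{eq:and} or~\eqref{eq:or} with $h=4+t$. By induction, all nodes at one height have left templates of the same shape and share one right template. The number of cells grows by a constant factor per level.
\end{proof}

Let $\alpha$ be one more than the largest rank in $G$ and $H$, and let $\beta=\alpha+1$. Write $G^?$ and $H^?$ for the all-optional versions, which do not depend on the inputs. Define the \emph{units}
\[
A(x)=\man\alpha G(x)\man\alpha\;\opt\alpha H^?\opt\alpha\;\man\beta,
\qquad
B(y)=\opt\alpha G^?\opt\alpha\;\man\alpha H(y)\man\alpha\;\opt\beta .
\]
All units have the same shape. Let $z=\|A(x)\|=\|B(y)\|=s^{O(1)}$. \emph{Marking} a unit means prepending a cell $\opt3$.

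\begin{lemma}\label{lem:unit}
We have $A(x)\sim B(y)B(y')$ if and only if $F(x,y)=1$. No $A$-unit is compatible with a concatenation of zero, or of three or more, $B$-units. Both statements remain true if some of the units are marked.
\end{lemma}
\begin{proof}
A word of an $A$-unit is non-empty and contains $\alpha$ at most four times. A word of $b$ consecutive $B$-units contains $\alpha$ at least $2b$ times. This proves the second statement. For $b=2$, a common word has exactly four occurrences of $\alpha$, and the part between the first two is spelled by both $G(x)$ and $H(y)$. Conversely, suppose $G(x)\sim H(y)$. Then $A(x)$ and $B(y)B(y')$ share a word of the form $\alpha w\alpha\,\alpha w'\alpha\,\beta$, where $w$ is common to $G(x)$ and $H(y)$, and $w'$ is any word of $H(y')$. A mark cannot contribute $\alpha$ and may contribute nothing, so it affects neither argument.
\end{proof}

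\subsubsection{The Two Strings}

Set $M=4\Delta z$ and $W=72\Delta Mz$. We use the following units.
\begin{itemize}
\item The \emph{data} units are $A(x)$ and $B(y)$ for $x\in X$ and $y\in Y$. The \emph{idle} unit is $A(\bot)$.
\item The \emph{toll} units $\hat A,\hat B$ are $A(\top),B(\top)$ with all optional cells of thickness $M$.
\item The \emph{marked} units are $A^*=\opt3A(\bot)$ and $B^*=\opt3B(\bot)$.
\end{itemize}
In $s^{O(1)}$ time, we compute by dynamic programming
\[
\lambda=d(\hat A,\hat B\hat B),\qquad g_S=d(A^*,\hat B),\qquad g_T=d(A(\bot),B^*).
\]
Lemmas~\ref{lem:enc} and~\ref{lem:unit} give $\lambda\le3\Delta Mz=W/24$ and $g_S,g_T\le4\Delta$. Also $\lambda\ge M$: a cheaper alignment would match every run of both strings, which would force their shrunk versions to be equal. Thus
\begin{equation}\label{eq:scales}
g_S,g_T\le4\Delta z\le\lambda\le W/24 .
\end{equation}

Let $m,R,\Lambda$ be integers, fixed later, with $2\le R\le m$ and $\Lambda\ge22m$. Assume $|Y|\le m$ and $|X|\le R\Lambda/4$, and repeat vectors so that $Y=(y_0,\dots,y_{m-1})$. Define
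\[
S=\enc(A_0A_1\cdots A_{R\Lambda-1}),\qquad T=\enc(B_0B_1\cdots B_{R\Lambda+m-1}),
\]
where the kind of a unit depends on its index modulo $\Lambda$:
\[
\begin{array}{c|cccc}
 &\text{toll}&\text{marked}&\text{data}&\text{idle}\\\hline
A_i&[2m,3m)&3m&[9m,\Lambda-2m)&\text{all other residues}\\
B_j&[0,6m)&6m&(6m,\Lambda)&\text{none}
\end{array}
\]
A \emph{round} consists of $\Lambda$ consecutive units starting at a multiple of $\Lambda$. A data unit $B_j$ is $B(y_{j\bmod m})$. The data units $A_i$ run cyclically through $X$. The first $R-1$ rounds contain $(R-1)(\Lambda-11m)\ge R\Lambda/4$ of them, so every $x\in X$ occurs there. Each string has exactly $R$ marked units. The table yields the following.

\begin{observation}\label{obs:zones}
Let $|i-j|\le2m$. If $A_i$ is a toll or marked unit, then $B_j$ is a toll unit. If $A_i$ is a data unit, then so is $B_j$. If $B_j$ is marked, then $A_i$ is idle.
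\end{observation}

Set $\kappa=\lambda m+R(g_S+g_T)$. By~\eqref{eq:scales}, we have $\kappa\le3\lambda m$.

\subsubsection{YES Instances}

\begin{lemma}\label{lem:yes}
If $F(x,y)=1$ for some $x\in X$ and $y\in Y$, then $\DTW(S,T)\le\kappa-\Delta$.
\end{lemma}
\begin{proof}
Choose $i$ in the first $R-1$ rounds with $A_i=A(x)$, and choose $r\in[0,m)$ with $y_{(i+r)\bmod m}=y$. Going from left to right, pair each unit of $S$ with the next unused unit of $T$, with $m$ exceptions that get the next two units. The exceptions are $r$ toll units of the first round, the unit $A_i$, and $m-1-r$ toll units of the last round.

The indices of paired units differ by at most $m$, so Observation~\ref{obs:zones} applies. Each exceptional toll unit costs $\lambda$. The unit $A_i$ is paired with $B_{i+r}B_{i+r+1}$, where $B_{i+r}=B(y)$, and it costs at most $3\Delta z$ by Lemmas~\ref{lem:enc}(c) and~\ref{lem:unit}. Each marked unit costs $g_S$ or $g_T$, and all other pairs cost $0$. By Lemma~\ref{lem:enc}(d), the distance is at most $\kappa-\lambda+3\Delta z\le\kappa-\Delta$.
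\end{proof}

\subsubsection{NO Instances}

The \emph{portal} $(i,j)$ is the zero block formed by the separator after the first $i$ units of $S$ and the separator after the first $j$ units of $T$. Its \emph{offset} is $j-i$. Every alignment starts in portal $(0,0)$ and ends in portal $(R\Lambda,R\Lambda+m)$. A \emph{transition} is the subpath from the last vertex in a visited portal $(i,j)$ to the first vertex in the next visited portal $(i+a,j+b)$. Its cost is at least $d(A_i\cdots A_{i+a-1},B_j\cdots B_{j+b-1})$. The transition is \emph{regular} if $(a,b)$ is $(1,1)$ or $(1,2)$.

\begin{lemma}\label{lem:pin}
Suppose that a path crosses the rows of a cell $\man h$ of $S$ and of the next separator, and that it pays less than $W$ in these rows. Then, in these rows, it has a match in a cell of $T$ of rank at least $h$, and it visits the zero block of the separators following the two cells. The same holds with $S$ and $T$ exchanged.
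\end{lemma}
\begin{proof}
All $h+1$ runs are matched. Let $u$ be the first match in these rows, and let $v$ be the first match in the rows of the separator. The column of $u$ belongs to a cell $c$ of $T$. No match from $u$ up to, but excluding, $v$ has the letter $2$. So $v$ lies in the separator directly after $c$, as otherwise the path would cross that separator without matching it. The matches of the $h$ alternating runs therefore all lie in $c$, and $c$ has at least $h$ runs.
\end{proof}

\begin{lemma}\label{lem:irregular}
Every irregular transition costs at least $W(a+b)/8$.
\end{lemma}
\begin{proof}
Write the cost as $\theta W$. Each of the first $a-1$ units of $S$ in the transition ends with $\man\beta$. In the rows of this cell and the next separator, the path pays at least $W$. Otherwise Lemma~\ref{lem:pin} would make it visit another portal, since cells of rank $\beta$ occur only at the ends of units. Hence $\theta\ge a-1$.

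The $b$ units of $T$ contain $2b$ cells $\man\alpha$. Consider those for which the path pays less than $W$ in the columns of the cell and the next separator. Lemma~\ref{lem:pin} assigns to each of them a cell of rank at least $\alpha$ in the $a$ units of $S$. The assignment is injective, because the path has left the assigned cell before it reaches the next cell of $T$. There are $5a$ cells of such rank, so $\theta\ge2b-5a$.

Finally, $\theta\ge1$. For $a\ge2$ we have shown this. For $a\le1$, the two templates are incompatible: if $a=1$ by Lemma~\ref{lem:unit}, and if $a=0$ because a $B$-unit has mandatory cells. Lemma~\ref{lem:enc}(a) then applies. Altogether, $a\le\theta+1\le2\theta$ and $b\le(\theta+5a)/2\le5.5\,\theta$.
\end{proof}

\begin{lemma}\label{lem:no}
If $F(x,y)=0$ for all $x\in X$ and $y\in Y$, then $\DTW(S,T)\ge\kappa$.
\end{lemma}
\begin{proof}
Suppose that an alignment costs less than $\kappa\le3\lambda m$. By Lemma~\ref{lem:irregular} and~\eqref{eq:scales}, an irregular transition costs at least $3\lambda(a+b)$. So the sum of $a+b$ over all irregular transitions is less than $m$. Regular transitions never decrease the offset, which starts at $0$ and ends at $m$. All visited portals therefore have offsets in $[-m,2m]$, and Observation~\ref{obs:zones} applies to all units of a regular transition.

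Define the \emph{price} of a transition as $\lambda(b-a)$, plus $g_S$ for each marked unit of $S$ in it, plus $g_T$ for each marked unit of $T$ in it. The prices sum to $\kappa$, and each is at most $\lambda(b-a)+\lambda(a+b)=2\lambda b$. We reach a contradiction by showing that every transition costs at least its price.
\begin{itemize}
\item An irregular transition costs at least $3\lambda(a+b)\ge2\lambda b$.
\item A $(1,1)$-transition without a marked unit has price $0$. With a marked unit, it compares $A^*$ with $\hat B$, or $A(\bot)$ with $B^*$, so it costs at least $g_S$ or $g_T$, respectively.
\item A $(1,2)$-transition with $A_i=\hat A$ compares $\hat A$ with $\hat B\hat B$ and costs at least $\lambda$, its price.
\item In any other $(1,2)$-transition, either $A_i$ has the input $\bot$ or all three units are data units. By Lemma~\ref{lem:unit}, the templates are incompatible, so the cost is at least $W\ge4\lambda$.\qedhere
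\end{itemize}
\end{proof}

\subsubsection{Completing the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
\emph{Parameters.} Set
\[
m=\Big\lfloor\frac{k}{500zW}\Big\rfloor,\quad
Q=\Big\lfloor\frac{n}{16zW}\Big\rfloor,\quad
\Lambda=\min\Big\{\Big\lfloor\frac L{4z}\Big\rfloor,\Big\lfloor\frac Q2\Big\rfloor\Big\},\quad
R=\min\Big\{m,\Big\lfloor\frac Q\Lambda\Big\rfloor\Big\}.
\]
Since $zW=s^{O(1)}$, a large enough $c_0$ ensures $m\ge2$ and $m\ge k/s^{c_0}\ge|Y|$. From $n\ge2k$ and $L\ge100k$ we get $\Lambda\ge22m$, and clearly $2\le R\le m$. Moreover, $R\Lambda\ge\min\{m\Lambda,Q/2\}\ge\min\{n,Lk\}/s^{O(1)}$, so $|X|\le R\Lambda/4$ for large $c_0$. Each unit adds at most $2zW$ letters, so $|S|,|T|\le4zWR\Lambda\le n/4$. Also $\kappa\le Wm\le k$.

\emph{Padding.} Let $t$ be the integer with $k<\kappa+t\,\delta(0,2)\le k+\delta(0,2)$, so that $1\le t\le k+1$. Define
\[
\widehat S=0^t\,2^{\,n-t-|S|}\,S,\qquad \widehat T=2^{\,n-|T|}\,T .
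\]
Aligning $0^t$ with the first letter of $\widehat T$ shows that $\DTW(\widehat S,\widehat T)\le t\,\delta(0,2)+\DTW(S,T)$. In a \Yes{} instance, this is at most $k$ by Lemma~\ref{lem:yes}.

Conversely, consider an alignment of $\widehat S$ and $\widehat T$ of cost at most $k$. The first run of $\widehat T$ is longer than $k$, so it is matched, necessarily below row $t$. The first $t$ rows are thus crossed within this run, at cost at least $t\,\delta(0,2)$. By Fact~\ref{fact:stretch}, the remaining rows cost at least $\DTW(S,T)$. Hence $\DTW(S,T)<\kappa$, and the instance is a \Yes{} instance by Lemma~\ref{lem:no}.

\emph{Periodic substrings.} If $\Lambda<\lfloor L/(4z)\rfloor$, then $\Lambda=\lfloor Q/2\rfloor$ and $R=2$. Each string then has at most $(2\Lambda+m)z+10\le L$ runs, and we are done. Otherwise, $\rho=\Lambda z+4$ satisfies $24k<\rho\le L/4+4$. In both shrunk strings, the word $20102$ occurs exactly at the marks, once per round and $\rho$ positions apart. A substring of length $2\rho+5$ has an occurrence starting in its first $\rho$ positions. A period of at most $24k$ would produce a second occurrence less than $\rho$ positions later, which is impossible. So $L_{24k}\le2\rho+4\le L$ for both strings.

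The construction takes $O(n)+s^{O(1)}$ time, which is $O(n)$ for large $c_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $n=N$, $k=k_n$, $L=L_n$, and $\Phi=\min\{nk,Lk^2\}$. We first recall from~\cite{BGK26} why the assumed algorithm needs $\Omega(n)$ time. The distance between $10^{n-2}1$ and $1^n$ exceeds $k$, but it becomes $0$ if any inner letter of $1^n$ is changed to $0$. These strings have at most three runs, so they satisfy the promise. A bounded-error algorithm must read each inner letter with probability at least $1/3$. Hence $\Phi/\sigma(n)=\Omega(n)$, and in particular $\sigma(n)=O(k)$.

If $s^{c_0}>k$, exhaustive search takes $O(sN^2)=O(s^{c_0+1}N^2/\sigma(N))$ time. Otherwise, split $X$ and $Y$ into groups of the largest sizes allowed by Theorem~\ref{thm:red}. There are $O(s^{2c_0}N^2/\Phi)$ pairs of groups. Constructing and solving the instance for one pair takes $O(n+\Phi/\sigma(n))=O(\Phi/\sigma(n))$ time. The total is $O(s^{2c_0}N^2/\sigma(N))$. For a randomized algorithm, take the majority of $O(\log N)$ runs on each instance.\qed

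\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (a) is immediate. For (b), split the $v$ variables of a formula into two halves and list all assignments to each half. Theorem~\ref{thm:main} then decides satisfiability of polynomial-size formulas deterministically in $O(2^v/v^{c''})$ time, for every constant $c''$. Such algorithms imply that $\mathsf{NTIME}[2^{O(n)}]$ has no non-uniform circuits of polynomial size and logarithmic depth; this is the implication behind~\cite[Corollary~2]{AHVW16}.
\end{proof}

\section{Lower Bound for the PMDTW Problem}\label{sec:pmlb}

Let $x$ and $y$ be $r\times q$ arrays of inputs to a formula $F$ of size $s$. Call $(x,y)$ \emph{good} if for every $a\in\{1,\dots,r\}$ there is $b\in\{1,\dots,q\}$ with $F(x_{ab},y_{ab})=1$.

\begin{theorem}\label{thm:pmred}
There is $K=(r+q)s^{O(1)}$ with the following property. Let $K\le k\le m/3\le n/3$, and let $X,Y$ be non-empty lists of arrays with $|X|\le n/K^3$ and $|Y|\le m/K^3$. In $O(n)$ time, one can construct a PMDTW instance over $\{0,1,2\}$ with lengths $m,n$ and threshold $k$ that is a \Yes{} instance if and only if $X\times Y$ contains a good pair.
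\end{theorem}

\subsection{Reduction}

\subsubsection{Gadgets}

We use the units of Section~\ref{sec:lb}, with all optional cells of thickness $1$ and a new value of $W$ chosen below. For tuples $\mathbf u=(u_0,\dots,u_q)$ and $\mathbf v=(v_0,\dots,v_q)$ of inputs, let
\[
\Short(\mathbf u)=A(u_0)\cdots A(u_q),\qquad \Long(\mathbf v)=B(v_0)\cdots B(v_q)\,B(\bot).
\]

\begin{lemma}\label{lem:halves}
We have $\Short(\mathbf u)\sim\Long(\mathbf v)$ if and only if $F(u_b,v_b)=1$ for some $b$. In that case their encodings have distance at most $3\Delta z$, in either order.
\end{lemma}
\begin{proof}
A common word contains $\beta$ exactly $q+1$ times and ends with $\beta$. In $\Long(\mathbf v)$, only the last cell of a unit can contribute $\beta$, and the final $\beta$ comes from the last unit. Cutting the word after each $\beta$ thus partitions the $q+2$ $B$-units into $q+1$ non-empty groups, compatible with $A(u_0),\dots,A(u_q)$ in order. Exactly one group has two units. If it belongs to $A(u_b)$, it starts with $B(v_b)$, and Lemma~\ref{lem:unit} gives $F(u_b,v_b)=1$.

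Conversely, pair $A(u_b)$ with $B(v_b)$ and the next unit, and pair the other units one to one. Each pair is compatible, since every word of $\man\alpha G(x)\man\alpha\,\man\alpha H(y)\man\alpha\,\man\beta$ is spelled by both $A(x)$ and $B(y)$. The cost bound follows from Lemma~\ref{lem:enc}(b)--(d).
\end{proof}

We write $\top$ and $\bot$ also for the constant tuples, and we set $\mathbf e=(\top,\bot,\dots,\bot)$ and $\mathbf o=(\bot,\top,\dots,\top)$. For an array $x$, let $\mathbf x^a=(\bot,x_{a1},\dots,x_{aq})$, and define $\mathbf y^a$ likewise.

Both the text and the pattern are sequences of templates called \emph{pieces}, numbered from $0$. With $\gamma=\beta+1$, we put a cell $\man\gamma$ before the first piece and after every piece. The one exception is the \emph{skippable} piece $\Short(\top)^?$, which is followed by $\opt\gamma$ instead.

Let $C=r+3$. The \emph{text frame} of $x$ has $2C$ pieces. Its odd pieces are all $\Long(\top)$, and its even pieces are
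\[
\Short(\mathbf e),\ \Short(\mathbf o),\ \Short(\mathbf x^1),\dots,\Short(\mathbf x^r),\ \Short(\mathbf o).
\]
The text template consists of the frames of all $x\in X$, preceded and followed by $|Y|$ extra copies of one of these frames. The \emph{pattern frame} of $y$ consists of the following $C$ pairs of pieces:
\begin{gather*}
\big(\Short(\top)^?,\Long(\top)\big),\quad
\big(\Short(\top),\Long(\mathbf y^a)\big)\ \text{ for }a=1,\dots,r,\\
\big(\Short(\top)^?,\Long(\top)\big),\quad
\big(\Short(\top),\Long(\bot)\big).
\end{gather*}
The pattern template consists of the pieces $\Long(\mathbf e)$ and $\Long(\bot)$, then the frames of all $y\in Y$, and finally a piece $\Long(\mathbf e)$ with index $2C|Y|+2$. Apart from its first and last pieces, it has short shapes at even indices and long shapes at odd indices, as the text does. Frames are numbered from $0$. Let $P_0$ and $T_0$ be the encodings of the two templates.

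\subsubsection{YES Instances}

\begin{lemma}\label{lem:pmyes}
If there is a good pair, then $P_0$ has distance at most $\kappa=3\Delta z(2r+3)+2\Delta z(q+2)$ from a substring of $T_0$ that begins with a separator preceded by a cell $\opt\beta$.
\end{lemma}
\begin{proof}
Let the pair occupy text frame $g\ge|Y|$ and pattern frame $f$. Pair the pattern pieces with consecutive text pieces, starting from text piece $2C(g-f)>0$, but leave out the two skippable pieces of frame $f$ and their cells $\opt\gamma$. The extra frames ensure that the text is long enough. Leaving out one such piece costs at most $\Delta z(q+2)$.

The first and last pattern pieces face copies of $\Short(\mathbf e)$. Between the two omitted pieces, $\Long(\top)$ faces $\Short(\mathbf o)$, each $\Short(\top)$ faces $\Long(\top)$, and $\Long(\mathbf y^a)$ faces $\Short(\mathbf x^a)$. Each of these $2r+3$ pairs costs at most $3\Delta z$ by Lemma~\ref{lem:halves}. All other paired pieces and cells have equal shapes and cost $0$. The text piece before the occurrence is $\Long(\top)$, which ends with $\opt\beta$.
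\end{proof}

\subsubsection{NO Instances}

\begin{lemma}\label{lem:pmno}
If $P_0$ has distance less than $W$ from a substring of $T_0$, then there is a good pair.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:enc}(a), the pattern template shares a word with a contiguous part of the text template. This word begins and ends with $\gamma$. All text cells of rank $\gamma$ are mandatory, so the occurrences of $\gamma$ cut the word into words of consecutive text pieces $h,h+1,\ldots$

Call a pattern cell $\opt\gamma$ \emph{dropped} if it does not contribute $\gamma$, and let $\nu_i$ count the dropped cells before piece $i$. If piece $i$ lies between two mandatory cells of rank $\gamma$, then it is compatible with text piece $h+i-\nu_i$. This applies to all pieces $\Long(\mathbf e)$, $\Long(\bot)$, and $\Long(\mathbf y^a)$.

By Lemma~\ref{lem:halves}, a piece $\Long(\bot)$ cannot face an even text piece. Piece $1$ shows that $h$ is even. The last piece of each frame then shows that each frame drops either none or both of its two optional cells of rank $\gamma$. So the first and last pattern pieces face even text pieces. The only such piece compatible with $\Long(\mathbf e)$ is $\Short(\mathbf e)$. Hence $h\equiv0\pmod{2C}$, and the total number of dropped cells is congruent to $2$ modulo $2C$. In particular, it is not zero.

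Let $f$ be the first frame with dropped cells, and let $y$ be its array. Its piece $\Long(\mathbf y^a)$ has index $i=2(Cf+1+a)+1$ and $\nu_i=1$. It is therefore compatible with text piece $h+2(Cf+1+a)$, which is $\Short(\mathbf x^a)$ for the array $x$ of text frame $h/(2C)+f$. By Lemma~\ref{lem:halves}, the pair $(x,y)$ is good.
\end{proof}

\subsubsection{Completing the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:pmred}]
Name the letters so that $\mu=\delta(1,0)$ is the smallest mismatch cost among them. Set $W=\kappa+\Delta(2\gamma+4)=O(\Delta z(r+q))$. A frame is encoded by $O(rqzW)$ letters. So for a suitable $K=(r+q)s^{O(1)}$, we have $K\ge W$, $|P_0|\le m/3$, and $|T_0|\le n$. Let $t=\lfloor(k-\kappa-\Delta)/\mu\rfloor\ge0$. The pattern is $(01)^tP_0$ and the text is $T_0$, each with its last separator lengthened to reach length $m$ and $n$, respectively.

In a \Yes{} instance, take the occurrence from Lemma~\ref{lem:pmyes} and align $(01)^t$ with the last $0$ of the preceding cell. At most one letter lies between that $0$ and the occurrence. The longer last separator of the pattern is matched for free. The total cost is at most $t\mu+\Delta+\kappa\le k$.

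In a \No{} instance, the rows of the padded $P_0$ cost at least $W$ in every occurrence, by Lemma~\ref{lem:pmno} and Fact~\ref{fact:stretch}. We bound the cost in the first $2t$ rows. Suppose that there the path has $v$ vertices in separator columns and completely crosses $\ell$ separators, so $v\ge\ell W$. It meets at most $\ell+1$ cells, and so it changes text runs at most $(\ell+1)(\gamma+1)$ times. In all other pairs of rows $01$, it stays in one text run. At most $v/2$ of these pairs are in a separator, and each of the rest has a mismatch inside a cell. As $W\ge2\gamma+2$, the number of mismatches is at least
\[
v+\big(t-(\ell+1)(\gamma+1)-v/2\big)\ge t-\gamma-1 .
\]
The total cost is thus at least $(t-\gamma-1)\mu+W>k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pmlb}}

Assume an $O(n^{1-\eps}m_n)$-time algorithm. The pattern $0^{m_n}$ has no occurrence of cost at most $k_n$ in $1^n$, but it has one once any text letter becomes $0$. The algorithm therefore needs $\Omega(n)$ time, and $m_n=\Omega(n^\eps)$. Consider lists of $N=n$ arrays, and suppose $K\le k_n$ and $K^3\le m_n$. Splitting the lists gives $O(K^6n/m_n)$ instances of Theorem~\ref{thm:pmred}. Including error reduction, we detect a good pair in $O(K^6N^{2-\eps}\log N)$ time.

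For OVH, take the dimension $d=\lceil c\log N\rceil$ that the hypothesis provides for $\eps/2$. Pad with zeros and split the coordinates into $r=\lceil d/g\rceil$ groups of $g=\lceil\frac12\log_2d\rceil$ bits. Index the $q=2^g=O(\sqrt d)$ columns by $b\in\{0,1\}^g$. Let $x_{ab}=1$ if the $a$th group of $x$ equals $b$, and let $y_{ab}=1$ if the $a$th group of $y$ is orthogonal to $b$. With $F$ the conjunction of two bits, good pairs are exactly orthogonal pairs. Now $K=O(d/\log d)$, which is at most $k_n$ for a large enough $c_\eps$. Also $K^3\le m_n$ for large $n$. The running time is $O(N^{2-\eps/2})$, contradicting OVH.

For FPH, take $r=q=1$, so that $K=s^{O(1)}$. If $K^3\le k_n$, the bound above is $N^{2-\eps/2}s^{O(1)}$. Otherwise $s\ge N^{\Omega(1)}$, and exhaustive search meets the same bound.\qed

\section{Upper Bound}\label{sec:ub}

This section proves Theorem~\ref{thm:pmub}. We may assume $k^k<m$, since otherwise the $O(nm)$-time dynamic program is fast enough. We shorten all runs longer than $k+1$ to length $k+1$. By Fact~\ref{fact:stretch}, this preserves the answer, because a path of cost at most $k$ matches every run of length $k+1$ that it crosses.

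Let $D(v)$ be the least cost of a path from the top row to a vertex $v$. By Fact~\ref{fact:stretch}, $D$ is constant on each zero block, as was also observed in~\cite{GDPS22}. A path is \emph{cheap} if it leads from the top row to the bottom row at cost at most $k$.

Let $P'=\shrink(P)$ and $T'=\shrink(T)$. The block $(i,j)$, formed by run $i$ of $P$ and run $j$ of $T$, has \emph{level} $i$ and \emph{diagonal} $j-i$. A cheap path visits at most $k$ non-zero blocks, and we call their levels \emph{spoiled}. Two blocks that share a side are never both zero blocks. So the path stays on one diagonal through consecutive unspoiled levels, and it changes diagonals at most $2k$ times. If it visits diagonal $d$, it therefore lies in the \emph{band} of diagonals $d-2k,\dots,d+2k$. The standard dynamic program processes one level of a band in $O(k^3)$ time.

Set $q=\lceil\sqrt m\rceil+8k$ and $b=(k+1)q$, and cut the levels into $O(\sqrt m)$ \emph{slabs} of $b$ levels, the last one possibly shorter. The \emph{window} of a slab consists of the slab and its two neighbors. A slab is \emph{periodic} if its window has $3b$ levels and the corresponding substring of $P'$ has period at most $q$.

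\subsection{Many Aperiodic Slabs}

Suppose that at least $3k+6$ slabs are not periodic. At most three of them lack a full window, so we can select $k+1$ disjoint windows whose substrings have no period up to $q$. A cheap path spoils no level in one of these windows. It then follows a diagonal on which that substring occurs in $T'$. Two occurrences of such a substring are more than $q$ positions apart, so there are $O(kn/q+k)$ candidate diagonals. We find them by exact pattern matching and run the dynamic program on their bands. This takes $n\sqrt m\cdot\poly(k)$ time.

From now on, fewer than $3k+6$ slabs are not periodic. We process each of the $O(n)$ bands separately.

\subsection{Corridors}

Fix a band. A periodic slab is \emph{clean} if some diagonal of the band consists of zero blocks throughout the slab's window. We test this with $O(k)$ longest-common-extension queries per slab, after $\Ot(n)$ preprocessing. If the band contains a cheap path, at most $3k$ periodic slabs are not clean, so we discard the band if there are more. Thus $O(k)$ slabs are not clean. The others form $O(k)$ maximal sequences of consecutive clean slabs, called \emph{corridors}.

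\begin{lemma}\label{lem:corridor}
For each corridor, there are $p\le q$ and a diagonal $d_0$ with the following properties. The diagonals of the band congruent to $d_0$ modulo $p$, called \emph{freeways}, consist of zero blocks throughout the corridor. A cheap path in the band visits a freeway within any $(k+1)p$ consecutive levels of the corridor, and hence in each of its slabs.
\end{lemma}
\begin{proof}
Take a clean slab with zero diagonal $d_0$, and let $p$ be the smallest period of its window in $P'$. For a level $i$ of the slab and a diagonal $d$ of the band, we have $|d-d_0|\le4k\le b$, so $T'[i+d]=P'[i+d-d_0]$. If $p$ divides $d-d_0$, the block is a zero block. Otherwise, diagonal $d$ has a non-zero block among any $p$ consecutive levels, because a primitive word differs from its non-trivial rotations.

The windows of adjacent clean slabs share $2b\ge2q$ levels, so they have the same smallest period by the Fine--Wilf lemma~\cite{FW65}. The zero diagonal of one slab is also zero on the other, so they have the same freeways. The description above thus holds throughout the corridor. Any $(k+1)p$ consecutive levels include $p$ consecutive unspoiled ones, and on these the path follows a freeway.
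\end{proof}

If $p>4k$, the corridor has only one freeway. Otherwise, consecutive freeway blocks on a cheap path are at most $\ell=4k(k+1)$ levels apart. In this case, a \emph{switch} is a tuple $(d_1,d_2,h,c)$ with distinct freeways $d_1,d_2$, with $0\le h\le\ell$ and $h+d_2-d_1\ge0$, and with $1\le c\le k$. It is \emph{available} at level $i$ if $i$ and $i+h$ lie in the corridor and the substrings spanned by the blocks $(i,i+d_1)$ and $(i+h,i+h+d_2)$ have distance at most $c$. A corridor has $\poly(k)$ switches, and availability at a given level can be tested in $\poly(k)$ time.

\subsection{Finding the Next Switch}

\begin{lemma}\label{lem:next}
After $k^{O(k)}\Ot(n\sqrt m)$ preprocessing shared by all bands, the first level $i'\ge i$ at which a given switch is available can be found in $k^{O(k)}\sqrt m$ time.
\end{lemma}
\begin{proof}
Each of the two spanned substrings has at most $\ell'=\ell+4k+1\le b$ runs. Since $d_1$ is a freeway, the letters of both are those of $P'$ from position $i$ onward. These letters depend only on the slab and on $i\bmod p$.

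A \emph{profile} is a sequence of $\ell'$ bounds from $\{1,\dots,k\}\cup\{\infty\}$ whose finite entries sum to at most $k$. There are at most $(\ell'+1)^k=k^{O(k)}$ profiles. A profile \emph{fits} at a run if the lengths of the $\ell'$ runs starting there obey its bounds. For a slab, a residue modulo $p$, and a triple $(d_2-d_1,h,c)$, call a pair of profiles \emph{good} if the two substrings have distance at most $c$ when their run lengths are taken from the profiles, with $\infty$ read as $k+1$. We tabulate all good pairs.

Suppose that $i$ and $i+h$ lie in the corridor. We claim that the switch is available at $i$ exactly when some good pair fits at run $i$ of $P$ and run $i+d_1$ of $T$. If a good pair fits, the actual runs are no longer than in the profiles, and Fact~\ref{fact:stretch} applies. Conversely, take an alignment of cost at most $c$. Bound each unmatched run by its actual length, and all other runs by $\infty$. The unmatched runs of each string have total length at most $k$, so this gives two profiles. They fit, and they form a good pair by Fact~\ref{fact:stretch}.

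Now fix a periodic slab with $p\le4k$, a residue, and a pair of profiles $(e,f)$. Take the indicator vector of the slab's levels with this residue at which $e$ fits, and that of the text runs at which $f$ fits. One convolution, in $\Ot(n)$ time, tells for every diagonal whether both profiles fit at some such level. All convolutions together take $k^{O(k)}\Ot(n\sqrt m)$ time.

To answer a query, test the remaining levels of the slab containing $i$ one by one. Then use the tables to find the first later slab, other than the corridor's last, in which the switch is available. This takes $k^{O(k)}$ time per slab. Finally, test the levels of that slab one by one, or those of the last slab if there is no such slab.
\end{proof}

\subsection{Wrapping Up}

\begin{proof}[Proof of Theorem~\ref{thm:pmub}]
We sweep each band from top to bottom and assign values to vertices, never smaller than $D$. We accept if a vertex of the bottom row gets a value of at most $k$, so acceptance is always correct. For completeness, fix a cheap path $\pi$ in the band. We ensure that the vertices of $\pi$ on the last processed level have values at most the cost of $\pi$ up to them.

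Slabs that are not clean, which include the first and last slabs, are processed by the dynamic program. So are corridors with at most two slabs. A longer corridor is processed in three steps.
\begin{enumerate}
\item Run the dynamic program on the first slab. For each freeway $d$ and each $c\in\{0,\dots,k\}$, let $E[d,c]$ be the first level of this slab whose block on $d$ has a vertex of value at most $c$, or $\infty$ if there is none.
\item For $c=0,\dots,k$ and each switch $(d_1,d_2,h,c')$ with $c+c'\le k$, use Lemma~\ref{lem:next} to find the first level $i\ge E[d_1,c]$ at which the switch is available. If it exists, replace $E[d_2,c+c']$ by $\min\{E[d_2,c+c'],\,i+h\}$.
\item In the last slab, give the vertices of the block at level $i$ on freeway $d$ the value $\min\{c:E[d,c]\le i\}$. Run the dynamic program on this slab from these values.
\end{enumerate}

Whenever $E[d,c]\le i$, the corridor's block at level $i$ on $d$ has $D\le c$. This follows by induction, because $D$ is constant on zero blocks, freeways cost nothing, and an available switch costs at most $c'$. So the values remain at least $D$.

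Next, suppose that $\pi$ reaches the block at level $i$ on freeway $d$ with cost $c$. We claim that $E[d,c'']\le i$ for some $c''\le c$. The first freeway block of $\pi$ is in the first slab by Lemma~\ref{lem:corridor}, so Step~1 covers it. If the next freeway block is on the same freeway, the claim carries over. If it is on another one, the subpath between the two blocks shows that a switch is available at the level of the earlier block, with $c'\ge1$ equal to the cost of that subpath. Step~2 finds this switch at that level or sooner, so the claim again carries over. Since $\pi$ visits a freeway in the last slab, Step~3 restores the invariant.

For each band, we test $O(\sqrt m)$ slabs for cleanness, run the dynamic program on $O(k)$ slabs, and make $\poly(k)$ queries. This takes $k^{O(k)}\sqrt m$ time. Summing over the $O(n)$ bands and adding the preprocessing gives $k^{O(k)}\Ot(n\sqrt m)$.
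\end{proof}

\end{document}
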